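\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Chow}{Chow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\begin{document}

\title{Covering families of lines and extremal rays: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a polarized complex manifold and let $V$ be a dominating family of rational
curves of $H$-degree one. Novelli and Occhetta proved that the class of $V$ spans an extremal
ray if $-K_X\cdot V\ge(\dim X-1)/2$. We give a short proof of this theorem. It uses only the
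weaker inequality $-K_X\cdot V+f_V\ge\dim X-2$, where $f_V$ is the dimension of a general
fiber of the rationally connected fibration defined by $V$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety and let $V$ be a family of rational curves
covering $X$. Suppose that these curves are {\em lines}, {\em i.e.} that they have degree one
with respect to an ample line bundle $H$. Then they cannot degenerate to reducible cycles.
They share this property with the minimal curves of an extremal ray, which suggests
the following question:\par
\medskip
\begin{center}
\begin{minipage}{10cm}
Does the numerical class of a covering family of lines span an extremal ray of $\NE(X)$?
\end{minipage}
\end{center}\par
\medskip
By \cite{Cam}, the points which can be reached from a general point by chains of curves of $V$
form a fiber of a rational fibration; let $f_V$ be its dimension. Bonavero, Casagrande and Druel
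\cite{BCD} showed that the answer is yes if $f_V\ge\dim X-3$, even for quasi-unsplit families.\par
\medskip
The answer is also yes if the anticanonical degree is large. Beltrametti, Sommese and
Wi\'sniewski \cite{BSW} proved this for $-K_X\cdot V\ge\frac{\dim X+2}{2}$. Novelli and Occhetta
lowered the bound to $\frac{\dim X+1}{2}$ in \cite{NO2} and, with a much longer argument, to
$\frac{\dim X-1}{2}$ in \cite[Theorem 4.3]{NO}.\par
\medskip
We give a short proof of the last result, in a slightly stronger form.

\begin{theorem*}
Let $V$ be a dominating family of rational curves on a polarized manifold $(X,H)$, with
$H\cdot V=1$. If $-K_X\cdot V+f_V\ge\dim X-2$, and in particular if
$-K_X\cdot V\ge\frac{\dim X-1}{2}$, then $[V]$ spans an extremal ray of $\NE(X)$.
\end{theorem*}

We start, as \cite{NO} does, from the adjoint divisor $K_X+mH$ of \cite{BSW}, where
$m=-K_X\cdot V$, and from the divisor $D$ which \cite{BCD} attaches to the fibration. If $[V]$
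is not extremal, there is an extremal ray $R$ on which $K_X+mH$ is negative. Also from \cite{NO}
come the idea of comparing the fibers of $R$ with the loci swept out from $D$-negative curves,
and the observation that the contraction of $R$, if birational, is a smooth blow-up.

The simplification has three sources. First, the failure of extremality is recorded in one
numerical class. This class can be followed through a blow-down, so induction on the Picard
number settles the birational case. Second, an elementary remark on ruled surfaces,
Lemma (\ref{ruled}), yields a nef divisor which settles the fiber type case for every Picard
number. Third, a count on an incidence variety, Lemma (\ref{sweep}), replaces the delicate
\cite[Lemma 2.4]{NO}.

As a result we do not separate Picard number two from higher Picard number, and we need neither
the nefness of $K_X+(m+1)H$ nor the study of the face it supports. We also do not invoke
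Fujita's characterization of projective bundles, the Kobayashi--Ochiai theorem, or results on
uniform vector bundles. No statement of \cite{NO}, \cite{NO2}, \cite{BCD} or \cite{BSW} is assumed.

\section{Background material}

Throughout, $X$ is a smooth complex projective variety of dimension $n$ and Picard number
$\rho_X$, and curves are irreducible. An {\em extremal ray} is a $K_X$-negative extremal ray $R$
of $\NE(X)$. Its {\em length} $\ell(R)$ is the least anticanonical degree of a rational curve
with class in $R$. A divisor is {\em nef on} a closed subset if it has nonnegative degree on
every curve in that subset.

\begin{theorem}[{\cite[Theorem 3.7]{KM}}]\label{cone}
For every ample divisor $A$ there are finitely many extremal rays $R_i$ with
$(K_X+A)\cdot R_i<0$, and
$$\NE(X)=\NE(X)_{K_X+A\ge0}+\textstyle\sum R_i.$$
Every extremal ray $R$ has a contraction $\f\colon X\to Y$ onto a normal projective variety,
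and $R$ spans the kernel of $\f_*\colon N_1(X)\to N_1(Y)$.
\end{theorem}

\begin{proposition}[{\cite[Theorem 0.4]{Io}, \cite[Theorem 1.1]{Wi}}]\label{fiberlocus}
If $E$ is the union of the curves of an extremal ray $R$, and $F$ is an irreducible component of
a non-trivial fiber of its contraction, then $\dim E+\dim F\ge n+\ell(R)-1$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 4.1 (iii)]{AW}}]\label{AW}
Let $\f\colon X\to Y$ be the contraction of an extremal ray $R$, and let $H$ be an ample line
bundle with $(K_X+rH)\cdot R=0$. If $\f$ is birational and all its non-trivial fibers have
dimension $r$, then $Y$ is smooth and $\f$ is the blow-up of a smooth subvariety of
codimension $r+1$.
\end{theorem}

\begin{definition}
By a {\em family of rational curves} we mean an irreducible component $V$ of
$\mathrm{RatCurves}^n(X)$. It carries a universal $\proj^1$-bundle $U\to V$ and an evaluation
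map $\mathrm{ev}\colon U\to X$ (see \cite[II.2]{Ko}). The family is {\em dominating} if
$\mathrm{ev}$ is dominant, {\em covering} if $\mathrm{ev}$ is surjective, and {\em unsplit} if
$V$ is proper. We write $[V]$ for the class of its curves and $L\cdot V$ for $L\cdot[V]$.
\end{definition}

An effective cycle of degree one with respect to an ample line bundle is irreducible and
reduced. Hence a dominating family of lines is unsplit and covering.

\begin{proposition}[{\cite[II.3.11, IV.2.6]{Ko}, \cite[Theorem 3.4]{De}}]\label{standard}
\leavevmode
\begin{enumerate}
\item If $V$ is an unsplit covering family, then $-K_X\cdot V\ge2$, and the curves of $V$
through any given point cover a set of dimension at least $-K_X\cdot V-1$.
\item A Fano manifold of dimension $d>0$ is covered by rational curves of anticanonical degree
at most $d+1$.
\end{enumerate}
\end{proposition}

For the rest of this section and in the next one, $V$ is an unsplit covering family.

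\begin{definition}
Let $J_k\subset X\times X$ be the set of pairs of points joined by a chain of at most $k$ curves
of $V$. For $S\subset X$ closed, we set
$$V^k(S):=\{y\in X\mid (x,y)\in J_k\text{ for some }x\in S\}.$$
\end{definition}

Since $V$ is proper, $J_k$ and $V^k(S)$ are closed. Since $J_k$ is symmetric, $V^k(S)$ meets
$S'$ if and only if $V^k(S')$ meets $S$.

The next lemma is a well known argument going back to Mori
(cf. \cite[Proof of Lemma 1.4.5]{BSW}, \cite[Lemma 1]{Oc}).

\begin{lemma}\label{num}
Let $S\subset X$ be closed and let $C\subset V^k(S)$ be a curve.
\begin{enumerate}
\item If $k=1$, there are a $\proj^1$-bundle $P$ over a smooth projective curve, two sections
$s_1,s_2$ and a morphism $u\colon P\to X$ such that $u(s_1)=C$, $u(s_2)\subset S$, and $u$ maps
each fiber onto a curve of $V$.
\item $[C]=\lambda[C_S]+\mu[V]$, where $\lambda\ge0$ and $C_S$ is zero or a curve in $S$.
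\end{enumerate}
In particular, curves in $V^k(x)$ are numerically proportional to $[V]$, and a divisor which is
trivial on $[V]$ and nef on $S$ is nef on $V^k(S)$.
\end{lemma}

\begin{proof}
Let $k=1$. The projective set
$$\{(a,b)\in U\times_VU\mid \mathrm{ev}(a)\in C,\ \mathrm{ev}(b)\in S\}$$
maps onto $C$, so it contains a curve which maps onto $C$. Pulling $U$ back to the normalization
of this curve gives (1). On $P$, the difference $s_1-s_2$ is numerically a multiple of a fiber.
Applying $u_*$ gives (2) for $k=1$, and the general case follows from
$V^k(S)=V^1(V^{k-1}(S))$.
\end{proof}

We also need a version for chains of the usual dimension count for loci of unsplit families
(cf. \cite{ACO}).

\begin{lemma}\label{sweep}
Let $S\subset X$ be an irreducible subvariety containing no curve numerically proportional to
$[V]$. Assume that $\dim V^k(x)\ge d$ for every $x\in S$. Then there is an irreducible
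subvariety $T\subset V^k(S)$ such that
$$\dim T\ge\dim S+d\qquad\text{and}\qquad\dim\big(T\cap V^k(x)\big)\ge d\quad\text{for every }x\in S.$$
\end{lemma}

\begin{proof}
Let $I:=J_k\cap(S\times X)$. The fibers of $I\to S$ are the sets $V^k(x)$, so some irreducible
component $I_0$ of $I$ maps onto $S$ and has dimension at least $\dim S+d$. All fibers of
$I_0\to S$ then have dimension at least $d$. The fibers of $I\to X$ are the sets $S\cap V^k(y)$,
which are finite because by Lemma (\ref{num}) they contain no curve. Take for $T$ the image of
$I_0$ in $X$.
\end{proof}

\section{Rationally connected fibrations}

The {\em rc$(V)$-class} of a point $x$ is $\bigcup_kV^k(x)$. By \cite{Cam} (see also
\cite[IV.4.16]{Ko}) there are a dense open set $X^0\subset X$ and a proper surjective morphism
$q^0\colon X^0\to Q^0$ whose fibers are rc$(V)$-classes. After shrinking $Q^0$, we may assume
that $Q^0$ and $q^0$ are smooth. The fibers are then irreducible, of a common dimension $f_V$.

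The following proposition is due to Bonavero, Casagrande and Druel
\cite[Proposition 1 and its proof]{BCD}. We include the argument.

\begin{proposition}\label{quotient}
Assume that $\rho_X>1$. There are an integer $k$, a closed set $B\subset X$ with
$\dim B\le n-2$ and a nonconstant morphism $q\colon X\setminus B\to\proj^s$ with the following
properties, where $D$ is the closure of the pull-back of a general hyperplane.
\begin{enumerate}
\item $\dim V^k(x)\ge f_V$ for every $x\in X$, and $\dim V^k(x)\ge f_V+1$ for every $x\in B$.
\item If a curve $C\not\subset B$ is not numerically proportional to $[V]$, then $q$ is not
constant on $C\setminus B$, and $D\cdot C>0$.
\item Some curve $l$ of $V$ is disjoint from $B\cup D$. In particular $D\cdot V=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The irreducible variety $X^0\times_{Q^0}X^0$ is covered by the countably many closed sets $J_k$,
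so it lies in one of them. This fixes $k$. Let $Q\subset\Chow(X)$ be the closure of the set of
fibers of $q^0$, and write $|y|$ for the support of a cycle $y\in Q$; it has dimension $f_V$.
Any pair of points of $|y|$ is a limit of pairs lying in a common fiber of $q^0$. Since $J_k$ is
closed,
\begin{equation}\label{limit}
|y|\subset V^k(x)\quad\text{whenever }x\in|y|.
\end{equation}
The set $Z:=\{(x,y)\in X\times Q\mid x\in|y|\}$ is the closure of the graph of $X^0\to Q$, so
$Z\to X$ is proper and birational. Let $B$ be the set of points over which its fiber is infinite.
By Zariski's Main Theorem, $\dim B\le n-2$ and $Z\to X$ is an isomorphism over $X\setminus B$.
This defines $q\colon X\setminus B\to Q$, and we choose a nondegenerate embedding
$Q\subset\proj^s$. If $Q$ were a point, (\ref{limit}) and Lemma (\ref{num}) would give $\rho_X=1$.

The first half of (1) follows from (\ref{limit}). If $x\in B$, then $V^k(x)$ supports infinitely
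many effective $f_V$-cycles of the same degree, so its dimension exceeds $f_V$.

Let $C$ be as in (2). By (\ref{limit}) and Lemma (\ref{num}), $C$ lies in no $|y|$, so $q$ is not
constant on $C\setminus B$. A hyperplane which meets $q(C\setminus B)$ without containing it shows
that $D\cdot C>0$. For (3), take for $l$ a curve of $V$ in a fiber of $q^0$.
\end{proof}

The divisor $D$ need not be nef. However, it is nef on the locus swept out from $l$ by a second
family.

\begin{lemma}\label{ruled}
Let $D$ and $l$ be as in Proposition (\ref{quotient}), and let $W$ be an unsplit covering family
with $[W]$ not proportional to $[V]$. Then $D$ is nef on $W^1(l)$.
\end{lemma}

\begin{proof}
Let $C\subset W^1(l)$ be a curve. Part (1) of Lemma (\ref{num}), applied to $W$, gives
$u\colon P\to X$ with $u(s_1)=C$ and $u(s_2)\subset l$. The fibers of $P$ map onto curves of $W$
which meet $l$, and hence are not contained in $B$. By part (2) of Proposition (\ref{quotient}),
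the rational map $q\circ u$ is not constant. So the linear system defining it, to which $u^*D$
belongs, has a nonzero moving part $M\le u^*D$. As $P$ is a surface, $M$ is nef.

Since $D\cap l=\emptyset$, we have $M\cdot s_2=u^*D\cdot s_2=0$. But $\rho_P=2$, so the nonzero
effective divisors $M$ and $u^*D$ are numerically positive multiples of each other. Thus $u^*D$
is nef, and $D\cdot C\ge0$.
\end{proof}

\section{Blowing-down}

The following variant of parts (1) and (2) of \cite[Lemma 3.1]{NO} allows us to argue by induction.

\begin{lemma}\label{blow}
Let $V$ be a dominating family of lines on a polarized manifold $(X,H)$. Let $\f\colon X\to Y$ be
the blow-up of a projective manifold along a smooth irreducible subvariety, $E$ the exceptional
divisor and $\Gamma$ a line in a non-trivial fiber. Assume that $H\cdot\Gamma=1$, that
$E\cdot V=0$, and that the class of every curve in $E$ is a linear combination of $[V]$ and
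$[\Gamma]$. Then $Y$ has an ample line bundle $H'$ and a dominating family $V'$ with
$$[V']=\f_*[V],\qquad H'\cdot V'=1,\qquad K_Y\cdot V'=K_X\cdot V,\qquad f_{V'}\ge f_V.$$
\end{lemma}

\begin{proof}
Since $(H+E)\cdot\Gamma=0$, we can write $H+E=\f^*H'$. Choose an ample $\mathbb Q$-divisor $A$ on
$Y$ so small that $H-\f^*A$ is ample. The divisor
$$\f^*(H'-A)=(H-\f^*A)+E$$
is positive on $[V]$ and on every curve not contained in $E$, and it is zero on $\Gamma$. A curve
in $E$ has class $a[V]+b[\Gamma]$, and intersecting with $\f^*A$ shows that $a\ge0$. Hence $H'-A$
is nef and $H'$ is ample.

The curves of $V$ push forward to an irreducible family of rational curves of $H'$-degree one
covering $Y$; let $V'$ be a family containing them all. The equality of canonical degrees follows
from $E\cdot V=0$. Finally, $f_{V'}\ge f_V$ because the birational morphism $\f$ maps
rc$(V)$-classes into rc$(V')$-classes.
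\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $V$ be a dominating family of rational curves on a polarized manifold $(X,H)$, with
$H\cdot V=1$. If $-K_X\cdot V+f_V\ge\dim X-2$, then $[V]$ spans an extremal ray of $\NE(X)$.
\end{theorem}

\begin{proof}
Set $m:=-K_X\cdot V$ and $f:=f_V$, so that $m\ge2$ and $n\le m+f+2$. We use induction on
$\rho_X$, the case $\rho_X=1$ being trivial. Suppose that $[V]$ does not span an extremal ray, and
take $k$, $B$, $D$ and $l$ from Proposition (\ref{quotient}). Call a curve $C$ {\em negative} if
$D\cdot C<0$. A negative curve is not numerically proportional to $[V]$, and it lies in $B$.\par
\medskip
{\bf Step 1.}\quad {\em $D$ is positive on every extremal ray of length at least $m$}
(cf. \cite[Proposition 4.1]{NO}).\par
\smallskip
Otherwise all the curves of such a ray lie in $B$, as they are not proportional to $[V]$. Let $F$
be an irreducible component of a non-trivial fiber of its contraction. Since $\dim B\le n-2$,
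Proposition (\ref{fiberlocus}) gives $\dim F\ge m+1$. Since $F\subset B$, Lemma (\ref{sweep}) gives
$$\dim V^k(F)\ge(m+1)+(f+1)\ge n.$$
By Lemma (\ref{num}), $-D$ is then nef on $V^k(F)=X$. This is impossible, because $D$ is effective
and nonzero.\par
\medskip
{\bf Step 2.}\quad {\em There is an extremal ray $R$ with $(K_X+mH)\cdot R<0$. Moreover, the closed
convex cone $\mathcal C$ generated by the negative curves contains a class $z$ such that}
\begin{equation}\label{z}
D\cdot z<0\qquad\text{and}\qquad[V]-z\in\NE(X).
\end{equation}

By Theorem (\ref{cone}) we can write $[V]=\alpha+\sum\beta_i$, where $\alpha\in\NE(X)$ satisfies
$(K_X+(m-1)H)\cdot\alpha\ge0$, and each $\beta_i$ spans an extremal ray on which $K_X+(m-1)H$ is
negative. These rays have length at least $m$. The sum is not empty, since
$(K_X+(m-1)H)\cdot V=-1$. So Step 1 and $D\cdot V=0$ give $D\cdot\alpha<0$.

In particular $\alpha\ne0$, and $(K_X+mH)\cdot\alpha\ge H\cdot\alpha>0$. As $(K_X+mH)\cdot V=0$,
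one of the $\beta_i$ spans a ray $R$ as required.

The cone $\mathcal C+\NE(X)_{D\ge0}$ contains the class of every curve. It is closed, because the
classes of bounded $H$-degree in $\NE(X)$ form a compact set. Hence it equals $\NE(X)$, and we can
write $\alpha=z+z'$ with $z\in\mathcal C$ and $z'\in\NE(X)_{D\ge0}$. This $z$ satisfies (\ref{z}).\par
\medskip
In particular negative curves exist. Let $\f\colon X\to Y$ be the contraction of $R$. From
$(K_X+mH)\cdot R<0$ and $m\ge2$ we see that $\ell(R)\ge m+1$, and that every curve of $R$ of
anticanonical degree $m+1$ has $H$-degree one. By Step 1, $D\cdot R>0$.\par
\medskip
{\bf Step 3.}\quad {\em For every negative curve $C$ there is an irreducible subvariety
$T_C\subset V^k(C)$ such that $\dim T_C\ge f+2$, the restriction of $\f$ to $T_C$ is finite, and
$T_C\cap V^k(x)$ contains a curve for every $x\in C$.}\par
\smallskip
As $C\subset B$, we can apply Lemma (\ref{sweep}) with $S=C$ and $d=f+1$. By Lemma (\ref{num}),
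$-D$ is nef on the resulting variety $T_C$, which therefore contains no curve of $R$.\par
\medskip
We now contradict (\ref{z}), according to the type of $\f$.\par
\medskip
{\bf\em Case (a)}\quad $\f$ is birational.\par
\smallskip
Let $F$ be an irreducible component of a non-trivial fiber. By Lemma (\ref{num}), $D$ is nef on
$V^k(F)$, so $V^k(F)\ne X$. Lemma (\ref{sweep}) and Proposition (\ref{fiberlocus}) give
\begin{equation}\label{bir}
n-1\ge\dim V^k(F)\ge\dim F+f\ge\ell(R)+f\ge m+1+f\ge n-1.
\end{equation}
Hence $\dim F=\ell(R)=m+1$, and so $(K_X+(m+1)H)\cdot R=0$. By Theorem (\ref{AW}), $\f$ is a smooth
blow-up. Its exceptional divisor $E$ is irreducible, since $\f$ contracts a single ray, and a line
$\Gamma$ in a fiber has $E\cdot\Gamma=-1$ and $H\cdot\Gamma=1$.

Let $C$ be a negative curve. If $T_C$ met a non-trivial fiber, the intersection would have
dimension at least $(f+2)+(m+1)-n\ge1$, contrary to Step 3. So $T_C\cap E=\emptyset$. As $T_C$
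contains a curve proportional to $[V]$, we get $E\cdot V=0$, and therefore $V^k(E)=E$. For
$x\in C$ the set $V^k(x)$ meets $T_C$, so $x\notin E$. Thus $E$ misses every negative curve, and
$E\cdot z=0$.

We have $V^k(F)\subset V^k(E)=E$, so $V^k(F)=E$ by (\ref{bir}). By Lemma (\ref{num}), the
assumptions of Lemma (\ref{blow}) hold. By induction, $\f_*[V]$ spans an extremal ray of $\NE(Y)$,
and by (\ref{z}) this ray contains $\f_*z$. Hence $z=a[V]+b[\Gamma]$ for some real $a,b$. Now
$E\cdot z=0$ gives $b=0$, so $D\cdot z=0$, a contradiction.\par
\medskip
{\bf\em Case (b)}\quad $\f$ is of fiber type.\par
\smallskip
The fibers of $\f$ have dimension at least $m$, by Proposition (\ref{fiberlocus}). So, for every
negative curve $C$,
$$f+2\le\dim T_C\le\dim Y\le n-m\le f+2.$$
It follows that $\dim Y=f+2=n-m$ and that $\f(T_C)=Y$. A general fiber of $\f$ is a Fano manifold
of dimension $m$. Since $\ell(R)\ge m+1$, part (2) of Proposition (\ref{standard}) gives a
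dominating family $W$ with $[W]\in R$ and $-K_X\cdot W=m+1$. Then $H\cdot W=1$, so $W$ is unsplit
and covering, and $\dim W^1(x)\ge m$ for every $x\in X$.

We first construct a nef prime divisor $\Theta$ with $\Theta\cdot V=\Theta\cdot R=0$. By Lemmas
(\ref{ruled}) and (\ref{num}), $D$ is nef on $V^k(W^1(l))$. So a negative curve has a point $x$
outside this set. Then $V^k(x)$ is disjoint from $W^1(l)$ and, since $x\in B$, it contains an
irreducible subvariety $G$ of dimension $f+1$. All curves in $G$ are proportional to $[V]$. Hence
Lemma (\ref{sweep}), applied to $W$, gives an irreducible $\Theta\subset W^1(G)$ with
$$\dim\Theta\ge f+1+m=n-1.$$
Since $G$ misses $W^1(l)$, the variety $\Theta$ misses $l$. So $\Theta$ is a divisor and
$\Theta\cdot V=0$. Since $\f(\Theta)\subset\f(G)\ne Y$, also $\Theta\cdot R=0$. By Lemma
(\ref{num}), the class of a curve in $\Theta$ is a linear combination of $[V]$ and $[W]$, so
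$\Theta$ has degree zero on it. Therefore $\Theta$ is nef, and (\ref{z}) gives $\Theta\cdot z=0$.

As $D$ is $\f$-ample, there is a Cartier divisor $A$ on $Y$ such that $D+\f^*A$ is ample. Fix a
curve $\gamma$ with $\Theta\cdot\gamma>0$, and define $t$ by $t\,\Theta\cdot\gamma=\f^*A\cdot\gamma$.
Let $C$ be any negative curve. Since $\f(T_C)=Y$, there is a curve $C'\subset T_C$ with
$\f(C')=\f(\gamma)$. Its class lies in the span of $[\gamma]$ and $R$, where $t\Theta$ and $\f^*A$
agree. So
$$(D+t\Theta)\cdot C'=(D+\f^*A)\cdot C'>0.$$
On the other hand, $[C']=\lambda[C]+\mu[V]$ with $\lambda\ge0$ by Lemma (\ref{num}), and
$(D+t\Theta)\cdot V=0$. Hence $(D+t\Theta)\cdot C>0$. As $t$ does not depend on $C$, the divisor
$D+t\Theta$ is nonnegative on $\mathcal C$. Thus $D\cdot z=(D+t\Theta)\cdot z\ge0$, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.3]{NO}}]
Let $V$ be a dominating family of rational curves on a polarized manifold $(X,H)$, with
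$H\cdot V=1$ and $-K_X\cdot V\ge\frac{\dim X-1}{2}$. Then $[V]$ spans an extremal ray of $\NE(X)$.
\end{corollary}

\begin{proof}
Set $m:=-K_X\cdot V$. Part (1) of Proposition (\ref{standard}) gives $f_V\ge m-1$, so
$m+f_V\ge2m-1\ge\dim X-2$.
\end{proof}

Since $-K_X\cdot V\ge2$, Theorem (\ref{main}) also improves the bound of \cite{BCD} by one in the
case of lines on a manifold.

\begin{corollary}
The class of a dominating family of lines $V$ on a polarized manifold $(X,H)$ spans an extremal
ray of $\NE(X)$ whenever $f_V\ge\dim X-4$.
\end{corollary}

\end{document}
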